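\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Assumptions}[Proposition]{Assumptions}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Resurgence for nonlinear evolution PDEs]{Resurgence for nonlinear evolution PDEs: endless continuation of Borel transforms, and its failure for the damped Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the divergent series that solve fully nonlinear analytic systems
$$u_t=\mathcal P(\partial_\bx)u+g\big(\bx,t,\{\partial_\bx^\bj u\}_{|\bj|\le n}\big);\qquad u(\bx,0)=u_I(\bx)$$
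of any order $n\ge2$. The principal part $\mathcal P$ has constant matrix coefficients and is otherwise arbitrary.

In one space dimension, for data analytic at infinity and equations entire in $t$, we prove that the expansion for large $x$ is resurgent. Its Borel transform continues endlessly, and on every sheet its singularities lie in an explicit semigroup determined by $\mathcal P$. In any dimension we prove the same for the Taylor series in $t$, when the data have arbitrary singularities on one hyperplane. This covers the modified Harry--Dym problem of Hele-Shaw flow.

With two singular points, resurgence in time can fail. We show this for $u_t+uu_x+\varepsilon u=u_{xx}$, $u(x,0)=4x/(1+x^2)$, for almost every $\varepsilon$. Nonlinear resonances create Borel singularities that accumulate at a finite point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General considerations}
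Power series solutions of evolution equations of order $n\ge2$ in space usually diverge. Costin and Tanveer \cite{CT} showed that, for quasilinear systems satisfying a cone condition, the expansion for large $x$ is Borel summable in the variable $x^{n/(n-1)}$. Their result controls the Borel transform near the origin and in one sector. The Stokes phenomenon, the exponentially small corrections and the growth of the coefficients are all governed by singularities outside that region.

\'Ecalle's theory \cite{Ec} gives access to these singularities when the series is \emph{resurgent}, that is, when its Borel transform continues along all paths of a given length that avoid a finite set. For nonlinear ODEs at an irregular singular point of rank one this property is known \cite{Ec,Co,Ka}. The resulting transseries locate the movable singularities of solutions \cite{CC}, and carrying that analysis over to PDEs is a stated aim of \cite{CT,CT2}.

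For PDEs the available results are of a more special nature. Linear equations with constant coefficients can be treated by explicit formulas \cite{LMS,MP}. Heat kernels are studied in \cite{LLT,Ta}. Oliv\'e, Sauzin and Seara \cite{OSS} proved resurgence for a particular first order Hamilton--Jacobi equation. Transseries for Burgers' equation, which is linearizable, are developed in \cite{CHKO,LAVM}. For Navier--Stokes, the Borel transform in time was continued to a neighborhood of the positive axis in \cite{CT3}. We know of no earlier resurgence theorem for a general class of nonlinear evolution equations.

We prove two such theorems, one for small $t$ and one for large $x$. They require neither a cone condition nor quasilinearity. We also show that resurgence is not a universal property of these series. It fails for the Taylor series in time of a scalar quadratic parabolic equation, with rational data smooth on $\RR$.

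The positive results rest on a Banach algebra of multivalued functions. We deform convolution contours by the flow of Sauzin \cite{Sa}, in the version of Kamimoto and Sauzin \cite{KS} that keeps track of length. We use the fact that this flow does not increase a quasihyperbolic length. Convolution on remote sheets is then dominated by ordinary convolution on an interval. Space derivatives are absorbed by a shrinking radius of analyticity, as in the abstract Cauchy--Kowalewski theorem \cite{Ni}, and the weight is modeled on that of \cite{CT}. The counterexample comes from the tangency of a characteristic with a singular curve created by the nonlinearity. Related mechanisms produce new singularities of nonlinear waves \cite{RR} and new Stokes lines in WKB theory \cite{BNR}.

\subsection{Notation}
Throughout,
$$\mu=\frac n{n-1},\qquad \beta=\frac{n-1}n,\qquad c_n=(n-1)(-\mu)^n .$$
Let $f=\sum_{\alpha}f_\alpha z^{-\alpha}$, where $\alpha$ runs over the positive multiples of a fixed positive rational number. The \emph{Borel transform} of $f$ with respect to $z$ is
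$$\hat f(\zeta)=\BB f(\zeta)=\sum_\alpha f_\alpha\frac{\zeta^{\alpha-1}}{\Gamma(\alpha)} .$$
A constant term of $f$, if present, is ignored. Products are transformed into convolutions $\int_0^\zeta\hat f(\xi)\hat g(\zeta-\xi)d\xi$, and $-\partial_z$ into multiplication by $\zeta$. Paths are piecewise $C^1$, and those issuing from $0$ begin with a straight segment.

\begin{Definition}\label{def}
The series $f$ is \emph{resurgent} if $\hat f$ converges near $0$ and, for each $L$, there is a finite set such that $\hat f$ continues analytically along every path from $0$ of length less than $L$ which avoids this set after its initial point.

For a finite set $\Lambda\subset\CC\setminus\{0\}$, let
$$\Omega_L=\{\lambda_1+\dots+\lambda_k:\ k\ge0,\ \lambda_i\in\Lambda,\ |\lambda_1|+\dots+|\lambda_k|\le L\}.$$
A path $\gamma$ from $0$, parametrized by arclength, is \emph{admissible} if $\gamma(L)\notin\Omega_L$ for all $L>0$ in its domain. The series is \emph{$\Lambda$-resurgent} if $\hat f$ converges near $0$ and continues along every admissible path.
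\end{Definition}

Each $\Omega_L$ is finite, so a $\Lambda$-resurgent series is resurgent. Its singularities on all sheets lie over the additive semigroup generated by $\Lambda\cup\{0\}$. A ray from $0$ can meet a singularity only if it contains a point of $\Lambda$.

\section{Problem statement and main results}

\subsection{Setting and assumptions}
The unknown $u$ is a vector, $\bx=(x_1,\dots,x_d)$, and
\begin{equation}\label{pde}
u_t=\sum_{|\bj|=n}A_\bj\,\partial_\bx^\bj u+g\big(\bx,t,\{\partial_\bx^\bj u\}_{|\bj|\le n}\big);\qquad u(\bx,0)=u_I(\bx).
\end{equation}
The $A_\bj$ are constant matrices. We write $U=\{U_\bj\}$ for the last argument of $g$, put $A=A_{(n,0,\dots,0)}$, and define the finite set
\begin{equation}\label{Lambda}
\Lambda=\{\lambda\in\CC:\ \det(1-c_n\lambda^{n-1}A)=0\}.
\end{equation}
It is invariant under multiplication by $(n-1)$-th roots of unity. For the heat equation, $\Lambda=\{1/4\}$.

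\begin{Assumptions}[small time]\label{At}
Let $\mathcal D$ be the universal cover of $\CC^d\setminus\{x_1=0\}$.
\begin{enumerate}
\item $u_I$ is analytic on $\mathcal D$.
\item $g$ is analytic near the initial jet $\{(\bx,0,\{\partial_\bx^\bj u_I(\bx)\}):\bx\in\mathcal D\}$.
\item $\partial g/\partial U_\bj=0$ on the initial jet for $|\bj|=n$.
\end{enumerate}
\end{Assumptions}

Condition (3) says that $\sum A_\bj\partial_\bx^\bj$ is the principal part of the linearization at $u_I$. No growth condition is imposed at $x_1=0$ or at infinity.

\begin{Assumptions}[large $x$]\label{Ax}
Here $d=1$, and $\xi=x^{-1/N}$ for some integer $N\ge1$.
\begin{enumerate}
\item $u_I$ is analytic in $\xi$ at $\xi=0$, and vanishes there.
\item $g$ is analytic in $(\xi,t,U)$ near the line $\{0\}\times\CC\times\{0\}$.
\item $g=0$ and $\partial g/\partial U_n=0$ on this line.
\end{enumerate}
\end{Assumptions}

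\subsection{Resurgence for small time}
The problem (\ref{pde}) has a unique formal solution $\sum_{k\ge0}u_k(\bx)t^k$.

\begin{Theorem}\label{T1}
Under Assumptions \ref{At}, for every $\bx\in\mathcal D$ the series $\sum u_k(\bx)t^k$ is $x_1^{\mu}\Lambda$-resurgent with respect to $t^{-1/(n-1)}$.
\end{Theorem}

The proof is given in \S\ref{S3} and \S\ref{S4}.

\medskip
\noindent{\bf Notes.} 1. The modified Harry--Dym problem of \cite{CT,CT2} is
$$H_t=H^3H_{yyy}-\tfrac12H^3,\qquad H(y,0)=y^{-1/2}.$$
In the variable $x=\frac23y^{3/2}$ it satisfies Assumptions \ref{At} with $n=3$, $A=1$. Its small time series is therefore resurgent, with singularities in $\frac{2i}{3\sqrt3}x^{3/2}\ZZ$. The thin-film equation $h_t+(h^3h_{yyy})_y=0$ with $h(y,0)=y^{-\alpha}$, $\alpha>0$, is covered in the same way, with $dx=y^{3\alpha/4}dy$.

2. The proof also gives a local statement at any isolated singularity of the data. Let $d=1$, and let the assumptions hold only over a punctured disk about $x=0$. Then, for each admissible path $\gamma$, the Borel transform continues along $x^\mu\gamma$ when $|x|$ is small enough.

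\subsection{Resurgence for large $x$}
Under Assumptions \ref{Ax} there is a unique formal solution
\begin{equation}\label{xser}
\sum_{k\ge1}a_k(t)\,x^{-k/N}.
\end{equation}
The $a_k$ are found successively from linear ODEs with entire coefficients, so they are entire.

\begin{Theorem}\label{T2}
Under Assumptions \ref{Ax}, for every $t\neq0$ the series (\ref{xser}) is $t^{-1/(n-1)}\Lambda$-resurgent with respect to $x^{n/(n-1)}$.
\end{Theorem}

The proof is given in \S\ref{S5}.

\medskip
\noindent{\bf Notes.} 1. When the hypotheses of \cite[Theorem 2]{CT} hold as well, the Borel transform in Theorem \ref{T2} is the function $\mathbf F_1$ of that paper, whose Laplace transform is the actual solution.

2. Any rational datum vanishing at infinity is allowed. For the KdV equation $u_t+6uu_x+u_{xxx}=0$ the singularities lie in $\frac2{3\sqrt{3t}}\ZZ$. For the nonlinear Schr\"odinger equation $iu_t+u_{xx}\pm|u|^2u=0$, written as a system for $u$ and $\bar u$, they lie in $\frac i{4t}\ZZ$. For Kuramoto--Sivashinsky they lie in the triangular lattice generated by the cube roots of $-27/(256t)$.

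3. Some assumption on continuation in $t$ is necessary, and all positive multiples of a point of $\Lambda$ can be singular; see \S\ref{examples}. We do not estimate the growth of the Borel transforms at infinity, and we do not compute alien derivatives.

\subsection{Failure of resurgence for data with two poles}
Consider the damped Burgers equation
\begin{equation}\label{burgers}
u_t+uu_x+\varepsilon u=u_{xx};\qquad u(x,0)=\frac{4x}{1+x^2}.
\end{equation}

\begin{Theorem}\label{T3}
There is a set $E\subset\CC$ of logarithmic capacity zero such that, for $\varepsilon\notin E$, the Taylor series of $u_x(0,t)$ is not resurgent with respect to $1/t$. In particular this holds for almost every $\varepsilon>0$. For $\varepsilon=0$ the series is resurgent.
\end{Theorem}

The proof is given in \S\ref{S6}.

\medskip
\noindent{\bf Notes.} 1. The obstruction is explicit. Write $u=-2\theta_x/\theta$, with $\theta$ as in \S\ref{S6}. The Borel transform of $\theta(0,t)$ converges near $0$ and is analytic in a half-plane bounded by $\RR$. It is singular at the boundary points
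$$-\Big(\frac32-\frac2{k+1}\Big)^2$$
for all large integers $k$, and these accumulate at $-9/4$.

2. Theorem \ref{T2} applies to (\ref{burgers}). Thus the same problem has a resurgent expansion for large $x$ and a non-resurgent one for small $t$.

\section{The associated convolution equation}\label{S3}

Substitute $u=u_I+tu_1+w$ in (\ref{pde}). Then $w(\bx,0)=0$ and
\begin{equation}\label{weq}
w_t=\sum_{|\bj|=n}A_\bj\partial_\bx^\bj w+h\big(\bx,t,\{\partial_\bx^\bj w\}\big),\qquad h(\bx,0,0)=0 .
\end{equation}
The series $v=w_t$ has no constant term in $t$. With $J_\bj=\partial_\bx^\bj\int_0^t$ we have $w=J_{\mathbf0}v$ and
\begin{equation}\label{veq}
\Big(1-\sum_{|\bj|=n}A_\bj J_\bj\Big)v=h\big(\bx,t,\{J_\bj v\}\big).
\end{equation}

Fix a point $\bx^0$ with $x^0_1\ne0$. Let $R\ge1$, to be chosen later, and put $X=\max(1,|x_1^0|e^R)$. We replace $(\bx,t)$ by $(s,z)$, where $s\in\CC^d$ and
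\begin{equation}\label{vars}
x_1=x_1^0e^{s_1},\qquad x_i=x_i^0+Xs_i\quad(i\ge2),\qquad t=x_1^nz^{1-n}.
\end{equation}
Thus $z=x_1^\mu t^{-1/(n-1)}$. In the variable $\zeta$ dual to $z$, the expected singularities do not move with $\bx$. We use the letter $\zeta$ also for the operator $-\partial_z$.

\begin{Lemma}\label{LJ}
Let $\bj=(j,\bj')$, $|\bj|\le n$, and $s=(s_1,s')$. There are constants $c_{jab}$, depending only on $n$, with $c_{n0n}=c_n$, such that
\begin{equation}\label{Jform}
J_\bj=x_1^{n-j}X^{-|\bj'|}\sum_{a+b\le j}c_{jab}\,\partial_{s_1}^a\partial_{s'}^{\bj'}\,\zeta^{-1}z^{b-n}\zeta^b .
\end{equation}
\end{Lemma}

\begin{proof}
Let $D=-z\partial_z=z\zeta$. Then $t\partial_t=D/(n-1)$ and $x_1\partial_{x_1}=\partial_{s_1}-\mu D$. Hence $\int_0^t=(n-1)D^{-1}x_1^nz^{1-n}$, and
$$\partial_{x_1}^j\int_0^t=(n-1)\,x_1^{n-j}\prod_{i=0}^{j-1}(\partial_{s_1}+n-i-\mu D)\,D^{-1}z^{1-n}.$$
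Since $D^{-1}=\zeta^{-1}z^{-1}$, we have $D^{b-1}z^{1-n}=\zeta^{-1}z^{-n}(D+n-1)^b$. Finally, $(D+n-1)^b$ is $z^b\zeta^b$ plus a combination of the $z^{b'}\zeta^{b'}$ with $b'<b$.
\end{proof}

The only term in (\ref{Jform}) with $b=n$ is multiplication by $c_n\zeta^{n-1}$, which explains (\ref{Lambda}). Every other term contains at least as many integrations in $\zeta$ as derivatives in $s$.

\section{Solution of the convolution equation on all sheets}\label{S4}

\subsection{A family of paths stable under convolution}
Give $\RR\times\CC$ the norm $\max(|L|,|\zeta|)$, and let
$$\Sigma=\{(L,\omega):L\ge0,\ \omega\in\Omega_L\},\qquad \eta=\operatorname{dist}(\,\cdot\,,\Sigma).$$
The set $\Sigma$ is closed and stable under addition. Therefore $\eta$ is $1$-Lipschitz and \emph{subadditive}. Put $r_0=\frac1{10}\min_\Lambda|\lambda|$, or $r_0=1$ if $\Lambda$ is empty. For $L\ge0$ we have $\eta(L,\zeta)\le|\zeta|$, with equality if $|\zeta|\le L\le5r_0$.

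Fix a direction $\varphi_0$ and a number $\ell>2\pi$.

\begin{Definition}
For $0<r<r_0$, let $\Pi_r$ be the set of paths $\gamma:[0,1]\to\CC$ with $\gamma(0)=re^{i\varphi_0}$ whose lift
$$\underline\gamma(\tau)=\Big(r+\int_0^\tau|\gamma'|,\ \gamma(\tau)\Big)$$
avoids $\Sigma$ and satisfies
\begin{equation}\label{qh}
\int_0^1\frac{|\gamma'(\tau)|}{\eta(\underline\gamma(\tau))}\,d\tau<\ell .
\end{equation}
Let $\Pi=\bigcup_r\Pi_r$. We write $F(\gamma)$ for the value at $\gamma(1)$ of the continuation of $F$ along $\gamma$.
\end{Definition}

Every admissible path is a segment followed by a path of $\Pi$, for suitable $\varphi_0$ and $\ell$. A path of $\Pi$ remains in $\Pi$ if it is truncated, or prolonged by a short segment in any direction. Arcs of angle at most $\pi$ on the circles $|\zeta|=r<r_0$ belong to $\Pi$.

In this section $C$ and $c$ are positive constants depending only on $\ell$, $n$, $d$ and the matrices $A_\bj$.

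\begin{Lemma}\label{Lpath}
For $\gamma\in\Pi$ we have $|\log(\gamma(\tau)/\gamma(0))|<\ell$ and $\operatorname{dist}(\gamma(\tau),\Lambda)\ge c$.
\end{Lemma}

\begin{proof}
The first bound follows from (\ref{qh}) and $\eta(\underline\gamma)\le|\gamma|$. Let $\gamma\in\Pi_r$. Since $\underline\gamma$ has speed $|\gamma'|$, (\ref{qh}) also gives $\eta(\underline\gamma)\ge re^{-\ell}$. Write $\underline\gamma=(L,\gamma)$, so that $L\ge|\gamma|$. For $\lambda\in\Lambda$, the point $(\max(L,|\lambda|),\lambda)$ of $\Sigma$ is at distance $|\gamma-\lambda|$ from $\underline\gamma$. Hence $|\gamma-\lambda|\ge\max(re^{-\ell},|\lambda|-re^\ell)\ge c$.
\end{proof}

\begin{Lemma}\label{Lconv}
Let $F,G$ be Borel transforms that converge for $|\zeta|<r_0$ and continue along all paths of $\Pi$. Suppose that $|F(\gamma)|\le\phi(r)$ and $|G(\gamma)|\le\psi(r)$ for $\gamma\in\Pi_r$, where $\phi,\psi$ are continuous and integrable on $(0,r_0)$. Then $F*G$ continues along all paths of $\Pi$, and
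\begin{equation}\label{conv}
|(F*G)(\gamma)|\le e^\ell\int_0^r\phi(\varrho)\psi(r-\varrho)\,d\varrho\qquad(\gamma\in\Pi_r).
\end{equation}
The same holds if $\Pi$ is restricted throughout to paths with $r+\int_0^1|\gamma'|<L_0$, for a fixed $L_0$.
\end{Lemma}

\begin{proof}
Let $\gamma\in\Pi_r$ and $0\le\varrho\le r$. Following \cite{Sa,KS}, solve in $\RR\times\CC$
\begin{equation}\label{flow}
y'=\frac{\eta(y)}{\eta(y)+\eta(\underline\gamma-y)}\,\underline\gamma',\qquad y(0)=\frac\varrho r\,\underline\gamma(0).
\end{equation}
By subadditivity the denominator is at least $\eta(\underline\gamma)>0$. The quotient lies in $[0,1]$ and is Lipschitz in $y$ with constant $1/\eta(\underline\gamma)$. So the solution exists on $[0,1]$, and by Gronwall's inequality it is Lipschitz in $\varrho$ with constant $e^\ell$.

Let $\gamma_\varrho$ be the second component of $y$, and let $0<\varrho<r$. Since the quotient lies in $[0,1]$, the lifts of $\gamma_\varrho$ and $\gamma-\gamma_\varrho$ are $y$ and $\underline\gamma-y$. Moreover
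$$|\gamma_\varrho'|\le\eta(y)\frac{|\gamma'|}{\eta(\underline\gamma)},\qquad
|\gamma'-\gamma_\varrho'|\le\eta(\underline\gamma-y)\frac{|\gamma'|}{\eta(\underline\gamma)} .$$
Thus neither lift reaches $\Sigma$, and both satisfy (\ref{qh}) with the same $\ell$. In other words,
$$\gamma_\varrho\in\Pi_\varrho,\qquad\gamma-\gamma_\varrho\in\Pi_{r-\varrho}.$$
The lengths of these two paths add up to that of $\gamma$. Deforming the contour of convolution by (\ref{flow}) continues $F*G$ along $\gamma$, and gives
\begin{equation}\label{convform}
(F*G)(\gamma)=\int_0^rF(\gamma_\varrho)\,G(\gamma-\gamma_\varrho)\,\partial_\varrho\gamma_\varrho(1)\,d\varrho ;
\end{equation}
the details are in \S\ref{deform}. The bound (\ref{conv}) follows.
\end{proof}

\subsection{The Banach algebra}
Given $T>0$ and $K_0\ge R$, set
$$K=K_0X,\qquad\nu=e^\ell(X^n/T)^{1/(n-1)},\qquad r_*=(K/\nu)^n .$$
For $m\in\NN^d$ define the weight
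$$W_m(r)=\frac{\nu}{1+\nu^2r^2}\exp\big(2\nu r+K\min(r,r_*)^\beta+|m|r^\beta\big).$$
We have $Kr_*^\beta=K^n\nu^{1-n}\le K_0^nT$. Since $\nu\ge Kr^{-1/n}$ for $r\ge r_*$,
\begin{equation}\label{logW}
W_m\ge\nu,\qquad(\log W_m)'\ge\nu,\qquad(\log W_m)'\ge\beta(K+|m|)r^{-1/n}.
\end{equation}
Splitting the convolution integral at its midpoint gives
\begin{equation}\label{WW}
W_m*W_{m'}\le4\pi e^{K_0^nT}\,W_{m+m'} .
\end{equation}
The truncation at $r_*$ makes this constant independent of $X$, which will be needed for Theorem \ref{T2}.

\begin{Definition}
Let $\mathcal A$ be the space of formal series $f=\sum_ms^mf_m(z)$, with $f_m\in z^{-1}\CC[[z^{-1}]]$, such that each $\hat f_m$ converges for $|\zeta|<r_0$ and continues along all paths of $\Pi$, and
$$\|f\|=\sum_mR^{|m|}\sup_{0<r<r_0}\ \sup_{\gamma\in\Pi_r}\frac{|\hat f_m(\gamma)|}{W_m(r)}<\infty .$$
For vectors we add the norms of the components.
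\end{Definition}

By the properties of $\Pi$ listed above, the norm controls each $\hat f_m$ uniformly on the disk $|\zeta|<r_0$ and in a neighborhood of each path. So $\mathcal A$ is complete, and convergence in $\mathcal A$ implies convergence of every Taylor coefficient. For $f\in\mathcal A$, the function $\hat f(s,\gamma)$ is analytic in $s$ near $0$, and
\begin{equation}\label{point}
|\hat f(0,\gamma)|\le\nu\,e^{2\nu r_0+K_0^nT}\|f\| .
\end{equation}

\begin{Lemma}\label{Lalg}
(i) $\|fg\|\le Ce^{K_0^nT}\|f\|\|g\|$.

(ii) Let $a(s,t)$ be analytic and bounded by $M$ for $|s_i|<2R$, $|t|<2T$. Then $\|af\|\le2^{d+1}M\|f\|$. If $a(s,0)=0$, then $a\in\mathcal A$ and $\|a\|\le2^{d+1}M$.
\end{Lemma}

\begin{proof}
Part (i) follows from (\ref{conv}) and (\ref{WW}).

Since $W_m$ increases with $|m|$, multiplication by $s_i$ has norm at most $R$. Hence multiplication by $x_1$ has norm at most $X$. By Lemmas \ref{Lpath}, \ref{Lconv} and (\ref{logW}), multiplication by $z^{-1}$ has norm at most $e^\ell/\nu$. So multiplication by $t=x_1^nz^{1-n}$ has norm at most $T$. Also $\|z^{-1}\|\le1/\nu$, which gives $\|t\|\le T$. Now expand $a$ in its Taylor series and use Cauchy's inequalities.
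\end{proof}

\begin{Lemma}\label{Lop}
In the operator norm of $\mathcal A$:

(i) $\|J_\bj\|\le C/K_0$ if $|\bj|<n$;

(ii) $\|J_\bj\|\le C/R$ if $|\bj|=n$ and $\bj\ne(n,0,\dots,0)$;

(iii) $\|J_{(n,0,\dots,0)}-c_n\zeta^{n-1}\|\le C/R$.
\end{Lemma}

\begin{proof}
Let $0\le b<n$, and suppose $|F(\gamma)|\le W_m(r)$ on each $\Pi_r$. The operator $z^{b-n}$ is convolution with $\zeta^{n-b-1}/(n-b-1)!$. By Lemmas \ref{Lpath}, \ref{Lconv} and the last inequality in (\ref{logW}),
\begin{align*}
\frac{|(\zeta^{-1}z^{b-n}\zeta^bF)(\gamma)|}{W_m(r)}
&\le Cr^{b-1}\int_0^\infty\varrho^{n-b-1}e^{-\beta(K+|m|)r^{-1/n}\varrho}\,d\varrho\\
&\le\frac{Cr^{b\beta}}{(K+|m|)^{n-b}}\le\frac C{(K+|m|)^{n-b}} .
\end{align*}
A derivative of order $q$ in $s$ lowers $|m|$ by $q$. It multiplies the corresponding term of the norm by at most $(|m|e^{r_0^\beta}/R)^q$. In (\ref{Jform}) we have $q=a+|\bj'|\le n-b$. So the term of (\ref{Jform}) with indices $a$ and $b<n$ has norm at most
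$$CX^{n-|\bj|}R^{-q}K^{-(n-b-q)}=C\,K_0^{-(n-|\bj|)}R^{-q}K^{-(j-a-b)} .$$
This proves (i). If $|\bj|=n$ and $b<n$, then $q\ge1$ or $j-a-b\ge1$. Since $K\ge R$, (ii) and (iii) follow.
\end{proof}

By Lemma \ref{Lpath}, multiplication by $\zeta^{n-1}$ and by $(1-c_n\zeta^{n-1}A)^{-1}$ have norm at most $C$. In view of Lemma \ref{Lop} we now \emph{fix $R$}, depending only on $\ell,n,d$ and the $A_\bj$, so large that a Neumann series gives
\begin{equation}\label{inv}
\Big\|\Big(1-\sum_{|\bj|=n}A_\bj J_\bj\Big)^{-1}\Big\|\le C,\qquad\|J_\bj\|\le C .
\end{equation}

\subsection{The fixed point}

\begin{Proposition}\label{Pmain}
Given $M,T_1>0$, there are $\delta,C_1>0$, independent of $\bx^0$, with the following property. Let $0<T\le T_1$, and let the function $h$ in (\ref{weq}) be analytic and bounded by $M$ for
$$|s_i|<2R,\qquad|t|<2T,\qquad|U|<1/M .$$
Suppose that in this region
\begin{equation}\label{small}
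|h(\bx,t,0)|+\sum_{|\bj|=n}\Big|\frac{\partial h}{\partial U_\bj}(\bx,t,0)\Big|\le\delta .
\end{equation}
Then the Borel transform in $z$ of the formal solution $w$ converges for $|\zeta|<r_0$ and continues along all paths of $\Pi$, analytically in $\bx$ near $\bx^0$. Moreover
\begin{equation}\label{growth}
|\hat w(\bx^0,\gamma)|\le C_1\nu e^{2r_0\nu}\qquad(\gamma\in\Pi).
\end{equation}
\end{Proposition}

\begin{proof}
Write (\ref{veq}) as $v=\mathcal N(v)$, where
$$\mathcal N(v)=\Big(1-\sum_{|\bj|=n}A_\bj J_\bj\Big)^{-1}h\big(\bx,t,\{J_\bj v\}\big),$$
and expand $h$ in powers of $U$. By Lemma \ref{Lalg}(ii) and (\ref{inv}), $\|\mathcal N(0)\|\le C\delta$.

On a ball $\|v\|\le\kappa$, the terms linear in $U$ contribute at most $C(\delta+M^2/K_0)$ to the Lipschitz constant of $\mathcal N$. Here we used (\ref{small}) for $|\bj|=n$ and Lemma \ref{Lop}(i) for $|\bj|<n$. By Lemma \ref{Lalg} and Cauchy's inequalities, the remaining terms converge for small $\kappa$ and contribute at most $C_2\kappa$. Both $C_2$ and the required smallness of $\kappa$ depend on $M,K_0,T_1$, but not on $\bx^0$ or $T$.

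Choose $K_0$ large, then $\kappa\le1$ small, then $\delta$ small. Then $\mathcal N$ is a contraction of the ball into itself. Its fixed point solves (\ref{veq}) as a formal series in $s$ and $z^{-1}$. Such a solution is unique, because each $J_\bj$ raises the order in $z^{-1}$ by $n-1$. Hence $w=J_{\mathbf0}v\in\mathcal A$, and (\ref{point}) gives (\ref{growth}).
\end{proof}

\subsection{End of proof of Theorem \ref{T1}}
Fix $\bx^0\in\mathcal D$ and an admissible path. These determine $\varphi_0$, $\ell$ and $R$. The closed polydisk $|s_i|\le2R$ corresponds to a compact subset of $\mathcal D$. So $h$ is analytic and bounded as required in Proposition \ref{Pmain}, for some $M$ and $T_1$. By (\ref{weq}) and Assumption \ref{At}(3), the left side of (\ref{small}) vanishes at $t=0$. Thus (\ref{small}) holds for small $T$, and $w(\bx^0,\cdot)$ is $\Lambda$-resurgent with respect to $z$. The variable dual to $t^{-1/(n-1)}$ is $(x_1^0)^\mu\zeta$, and the theorem follows. \qed

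\medskip
For $d=1$ we used the data only for $|\log(x/x^0)|\le2R$. This proves Note 2 after Theorem \ref{T1}.

\section{Resurgence of the expansion for large $x$}\label{S5}

We deduce Theorem \ref{T2} from the way the bound (\ref{growth}) depends on $x^0$. Let Assumptions \ref{Ax} hold. Fix $\varphi_0$ and $\ell>2\pi nN$, and hence $R$.

\subsection{Growth in $x$ of the Borel transform in time}

\begin{Lemma}\label{Lgrowth}
There is a $\rho$ such that $\hat w(x,\gamma)$, $\gamma\in\Pi$, is defined and is a single-valued analytic function of $x^{1/N}$ for $|x|\ge\rho$. For every $\epsilon>0$,
\begin{equation}\label{mintype}
|\hat w(x,\gamma)|\le C_\epsilon\,e^{\epsilon|x|^\mu}\qquad(|x|\ge\rho,\ \gamma\in\Pi).
\end{equation}
\end{Lemma}

\begin{proof}
Let $T=T_1$ be arbitrary. The functions $u_I$, $u_1$ and their derivatives are analytic in $\xi$ and vanish at $\xi=0$. So for large $|x^0|$ the function $h$ satisfies the bound of Proposition \ref{Pmain} with $M$ depending only on $T$. The left side of (\ref{small}) is $O(|x^0|^{-1/N})$. Hence the proposition applies for $|x^0|\ge\rho(T)$, with
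$$\nu=e^{\ell+\mu R}\,T^{-1/(n-1)}|x^0|^\mu .$$
Take $\rho=\rho(1)$. Since $R$ does not depend on $T$, large values of $T$ give (\ref{mintype}). Single-valuedness in $x^{1/N}$ is inherited from the Taylor coefficients in $t$.
\end{proof}

\subsection{End of proof of Theorem \ref{T2}}
The equation for $w$ has a unique solution that is a formal series in both $t$ and $\xi$. We write it as
$$w=\sum_{j,q}b_{jq}\,t^jx^{-q},\qquad j\ge2,\quad0<q\in N^{-1}\ZZ .$$
Summing first over $q$ gives the small time series. Summing first over $j$ gives the expansion for large $x$. Since $t^jx^{-q}=x^{nj-q}z^{-(n-1)j}$, we can also write
$$w=\sum_{k\in N^{-1}\ZZ}x^kw_k(z),\qquad w_k=\sum_{nj-q=k}b_{jq}z^{-(n-1)j}.$$

The $\hat w_k$ are the Laurent coefficients of $\hat w(x,\cdot)$. By Cauchy's formula they converge for $|\zeta|<r_0$ and continue along $\Pi$. For $k\le0$ we integrate over $|x|=\rho$. For large $k>0$ we integrate over $|x|^\mu=\beta k/\epsilon$ and use (\ref{mintype}). After renaming $\epsilon$ we obtain, uniformly on $\Pi$ and for every $\epsilon>0$,
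\begin{equation}\label{laurent}
|\hat w_k|\le C\rho^{|k|}\quad(k\le0),\qquad|\hat w_k|\le\frac{C_\epsilon\,\epsilon^k}{\Gamma(\beta k+2)}\quad(k>0).
\end{equation}

Now fix $t\ne0$. Then $x^k=t^{k/n}z^{\beta k}$. The series $z^{\beta k}w_k=\sum b_{jq}z^{-\beta q}$ contains only negative powers of $z$, so we may consider
\begin{equation}\label{resum}
\sum_{k}t^{k/n}\,\BB\big(z^{\beta k}w_k\big).
\end{equation}
We claim that this sum converges uniformly near each path of $\Pi$.

For $k\le0$, Lemma \ref{Lconv} and (\ref{laurent}) give
$$|\BB(z^{\beta k}w_k)|\le C^{|k|+1}/\Gamma(\beta|k|+1).$$
For $k>0$, let $a$ be the integer with $\beta k<a\le\beta k+1$. Then
$$\BB(z^{\beta k}w_k)=\partial_\zeta^a\,\BB(z^{\beta k-a}w_k).$$
The exponent $\beta k-a$ takes finitely many values, so $|\BB(z^{\beta k-a}w_k)|\le C\sup_\Pi|\hat w_k|$ on $\Pi$. Near a given path we apply Cauchy's inequality on disks of a fixed radius $\varsigma$. This bounds $|\BB(z^{\beta k}w_k)|$ by
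$$Ca!\,\varsigma^{-a}\sup_\Pi|\hat w_k|\le C'_\epsilon\,\varsigma^{-a}\epsilon^k .$$
As $\epsilon$ is arbitrary, the claim follows.

Each term of (\ref{resum}), multiplied by $\zeta$, is analytic in $\zeta^{1/(nN)}$ for $|\zeta|<r_0$. A small circle traversed $nN$ times belongs to $\Pi$. By the maximum principle, $\zeta$ times the sum is analytic in $\zeta^{1/(nN)}$ near $0$, and its coefficients can be computed term by term. The coefficient of $\zeta^{\beta q-1}/\Gamma(\beta q)$ in (\ref{resum}) is therefore $t^{-q/n}\sum_jb_{jq}t^j$.

Thus (\ref{resum}) is the Borel transform, with respect to $z$ at fixed $t$, of the large $x$ expansion of $w$. Since $\varphi_0$ and $\ell$ are arbitrary, that expansion is $\Lambda$-resurgent. The series $u_I+tu_1$ converges, so its Borel transform has no singularity other than $0$. Finally, the variable dual to $x^\mu$ is $t^{-1/(n-1)}\zeta$. \qed

\section{The damped Burgers equation}\label{S6}

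\subsection{Reduction to a wave equation}
Let $F(\theta)=\theta\log\theta$. The formal solution of (\ref{burgers}) is $u=-2\theta_x/\theta$, where
$$\theta_t=\theta_{xx}-\varepsilon F(\theta),\qquad\theta(x,0)=(1+x^2)^{-1}.$$
Since $\theta$ is even in $x$, the equation for $\log\theta$ at $x=0$ gives
\begin{equation}\label{utheta}
\theta(0,t)=\exp\Big(-\frac12e^{-\varepsilon t}\int_0^te^{\varepsilon t'}u_x(0,t')\,dt'\Big).
\end{equation}

We use the following theorem of Kamimoto and Sauzin \cite{KS}: \emph{if $f_1,\dots,f_m\in z^{-1}\CC[[z^{-1}]]$ are resurgent and $\Phi$ is analytic at $0\in\CC^m$, then $\Phi(f_1,\dots,f_m)$ is resurgent.} Here $z=1/t$, and we call the dual variable $p$. Integration in $t$ also preserves resurgence, since it amounts to two integrations in $p$ followed by division by $p$. By (\ref{utheta}), it is enough to prove that $\theta(0,t)$ is not resurgent.

The change $(x,t)\to(ix,-t)$ only reflects the Borel plane at $x=0$. So from now on we consider
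\begin{equation}\label{theta}
\theta_t=\theta_{xx}+\varepsilon F(\theta),\qquad\theta(x,0)=\theta_I(x)=\frac1{1-x^2}.
\end{equation}
For $f=\sum f_k(x)t^k$ define
$$\WW f(x,\sigma)=\sum_kf_k(x)\frac{k!}{(2k)!}\sigma^{2k}.$$
This is the transform that turns the heat equation into the wave equation (cf.\ \cite{LMS}):
\begin{equation}\label{WB}
\WW\partial_t=\partial_\sigma^2\WW,\qquad\BB(t^{1/2}f)(p)=(\pi p)^{-1/2}\,\WW f(x,2\sqrt p).
\end{equation}
Let $f=\mathcal Sg$ denote the formal solution of $f_t=f_{xx}+g$, $f(x,0)=0$. By d'Alembert's formula, $\WW f(x,0)=0$ and
\begin{equation}\label{dal}
\partial_\sigma\WW f(x,\sigma)=\frac12\int_0^\sigma\big[\WW g(x+y,\sigma-y)+\WW g(x-y,\sigma-y)\big]dy .
\end{equation}

Let $\theta^0$ be the solution of (\ref{theta}) for $\varepsilon=0$. Then $\WW\theta^0=\frac12[\theta_I(x+\sigma)+\theta_I(x-\sigma)]$, and summing the series gives
\begin{equation}\label{Y}
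Y:=\BB(\theta^0-\theta_I)=\frac18\sum_\pm(\omega_\pm-p)^{-3/2},\qquad\omega_\pm(x)=\frac{(1\mp x)^2}4 .
\end{equation}
In particular $\theta^0(0,t)$ and $\theta^0_{xx}(0,t)$ are resurgent, and so is their quotient. This proves the assertion of Theorem \ref{T3} for $\varepsilon=0$.

Let $\mathcal O=\CC\setminus\{x\in\RR:|x|\ge1\}$, and let $\mathcal G$ be the set of $(x,\sigma)$ for which the segment $[x-\sigma,x+\sigma]$ lies in $\mathcal O$.

\begin{Lemma}\label{Lhalf}
The series $\WW\theta$ converges for small $\sigma$ and extends analytically to $(x,\sigma,\varepsilon)\in\mathcal G\times\CC$. In particular, $\Theta(\sigma,\varepsilon):=\WW\theta(0,\sigma)$ is analytic for $\im\sigma>0$ and entire in $\varepsilon$.
\end{Lemma}

\begin{proof}
Put $\theta=\theta_I+t\chi$ and $\theta^0=\theta_I+t\chi^0$. Then
\begin{equation}\label{chi}
\chi=\chi^0+\varepsilon\,t^{-1}\mathcal SF(\theta_I+t\chi).
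\end{equation}
Let $\mathcal O'$ be open, convex and relatively compact in $\mathcal O$. Consider the series $\chi$ for which $\WW\chi$ is analytic and bounded on $\{(x,\sigma):x\pm\sigma\in\mathcal O'\}$, with the norm
$$\|\chi\|=\sup e^{-\nu|\sigma|^2/4}|\WW\chi|,\qquad\nu\ge1 .$$

If $f$ has no constant term, then $\WW(f/t)=2\partial_\sigma(\sigma^{-1}\WW f)$. So (\ref{dal}) gives $\|t^{-1}\mathcal Sg\|\le3\|g\|$. By (\ref{WB}),
$$|\BB(t^{1/2}\chi)|\le\|\chi\|\,|\pi p|^{-1/2}e^{\nu|p|}.$$
Convolving along rays we obtain, with $C$ depending on $\mathcal O'$,
$$\|t\chi\|\le C\nu^{-1/2}\|\chi\|,\qquad\|t\chi_1\chi_2\|\le C\nu^{-1/2}\|\chi_1\|\|\chi_2\| .$$
Hence $\|t^m\chi_1\cdots\chi_m\|\le(C\nu^{-1/2})^m\prod\|\chi_i\|$. Also $|F^{(m)}(\theta_I)|\le C^{m+1}m!$ on $\mathcal O'$.

For $\varepsilon$ in a bounded set and $\nu$ large, the right side of (\ref{chi}) is therefore a contraction of a fixed ball, and its iterates are analytic in $\varepsilon$. The domains used here cover $\mathcal G$.
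\end{proof}

\subsection{The first variation in $\varepsilon$}
Let $G=\WW F(\theta^0)$. By (\ref{WB}),
\begin{equation}\label{Gser}
\frac{G(x,2\sqrt p)}{\sqrt{\pi p}}=\sum_{m\ge0}\frac{F^{(m)}(\theta_I(x))}{m!}\,(\pi p)^{-1/2}*Y^{*m}.
\end{equation}
If $Y$ is bounded on $[0,p]$, then $|Y^{*m}|\le C^m/(m-1)!$ there. So $G(x,\sigma)$ is analytic wherever $[x-\sigma,x+\sigma]$ avoids $\pm1$, once a branch of $\log\theta_I(x)$ is chosen. We have $\partial_\varepsilon\theta|_{\varepsilon=0}=\mathcal SF(\theta^0)$, and $G$ is even in $x$. Thus (\ref{dal}) gives
\begin{equation}\label{H}
H(\sigma):=\partial_\sigma\partial_\varepsilon\Theta(\sigma,0)=\int_0^\sigma G(x,\sigma-x)\,dx,\qquad\im\sigma>0 .
\end{equation}

We first describe the singularities of $G$ for real $x$. We use standard facts on oscillatory integrals and stationary phase \cite[\S7.7, \S7.8]{Ho}.

\begin{Lemma}\label{Lbv}
Let $0<x_*<1$. For $x\in[0,x_*]$ and $\sigma$ in a compact subset of $(0,\infty)$, the boundary value $G(x,\sigma+i0)$ exists as a distribution in $\sigma$, uniformly in $x$. Modulo a smooth function of $(x,\sigma)$, it is a finite sum
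$$\sum_{\substack{j,l\ge0\\ j+l\ge1}}\sigma\int_1^\infty e^{i\tau(\sigma^2/4-j\omega_+(x)-l\omega_-(x))}a_{jl}(x,\tau)\,d\tau .$$
Here $a_{jl}$ is a classical symbol, whose leading term is a nonzero constant times $F^{(j+l)}(\theta_I(x))\,\tau^{(j+l-1)/2}$.
\end{Lemma}

\begin{proof}
On $[0,x_*]$ the functions $\omega_\pm$ are bounded below by some $2\omega_0>0$. On the ray $\arg p=\varphi>0$, split $Y$ by a smooth cutoff into a bounded part and a part supported in $|p|\ge\omega_0$. As $\varphi\to0$, the first part converges uniformly and the second converges as a distribution of fixed order, uniformly in $x$. For bounded $p$ only finitely many convolution powers of the second part contribute to (\ref{Gser}), while the powers of the first decrease factorially. Hence a primitive of (\ref{Gser}) of high order is continuous up to the real axis. The boundary value is obtained by replacing $Y$ in (\ref{Gser}) by $Y(x,p+i0)$, $p\ge0$.

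Take $\psi\in C_0^\infty(-\omega_0,\omega_0)$ equal to $1$ near $0$, and write
$$Y(x,p+i0)=Y_0+Y_++Y_-,\qquad Y_\pm=\tfrac18\psi(p-\omega_\pm)(\omega_\pm-p-i0)^{-3/2}.$$
Then $Y_0$ is smooth on $[0,x_*]\times[0,\infty)$. The boundary value of (\ref{Gser}) is the locally finite sum
$$\sum_{j,l\ge0}\frac{Z_{j+l}*Y_+^{*j}*Y_-^{*l}}{j!\,l!},\qquad
Z_m=\sum_{q\ge0}\frac{F^{(m+q)}(\theta_I)}{q!}(\pi p)^{-1/2}*Y_0^{*q}.$$
Each fixed derivative of $Y_0^{*q}$ still decreases factorially in $q$. So $\sqrt{\pi p}\,Z_m$ is smooth for $p\ge0$, and equals $F^{(m)}(\theta_I)$ at $p=0$.

After a cutoff at large $p$, the Fourier transform of $Z_m$ is a classical symbol of order $-1/2$. Its leading coefficient is a nonzero constant times $F^{(m)}(\theta_I)$. The Fourier transform of $Y_\pm$ is $e^{-i\tau\omega_\pm}$ times a symbol which decreases rapidly as $\tau\to-\infty$ and is asymptotic to a nonzero multiple of $\tau^{1/2}$ as $\tau\to+\infty$. Multiplying these transforms proves the lemma.
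\end{proof}

\begin{Proposition}\label{Psing}
For every sufficiently large integer $k$, the function $H$ has no analytic extension to a neighborhood of $\sigma_k=3-\dfrac4{k+1}$.
\end{Proposition}

\begin{proof}
Let $k>3$, so that $2<\sigma_k<3$. Choose $x_*$ with
\begin{equation}\label{xstar}
\frac{\sigma_k-1}2<x_*<1,\qquad\zeta_*:=\Big(\frac{\sigma_k-x_*}{1-x_*}\Big)^2\notin\ZZ .
\end{equation}
The first inequality says that $\sigma_k-x_*<1+x_*$.

Let $\sigma$ be near $\sigma_k$, with $\im\sigma>0$. The integrand in (\ref{H}) is analytic in $x$ as long as the segment $[2x-\sigma,\sigma]$ lies in $\mathcal O$. For small fixed $\delta>0$ this holds on the triangles with vertices $0,x_*,\sigma$ and $x_*,x_*+i\delta,\sigma$, since there the segment can meet $\RR$ only in $(-1,x_*]$. Thus
$$H=\int_0^{x_*}+\int_{x_*}^{x_*+i\delta}+\int_{x_*+i\delta}^\sigma=:H_1+H_2+H_3 .$$

\emph{The terms $H_2$ and $H_3$ are analytic at $\sigma_k$.} In $H_3$ all the segments lie in $[2(x_*+i\delta)-\sigma,\sigma]$. This avoids $\pm1$ for $\sigma$ in a full neighborhood of $\sigma_k$, so $H_3$ is analytic there.

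For $H_2$, use the variable $\zeta=p/\omega_+(x)$ in (\ref{Gser}), with $x$ complex and near $x_*$. The singularities of $Y$ are at $\zeta=1$ and $\zeta=\omega_-/\omega_+$. By (\ref{xstar}) we can choose $L_0$ with $\zeta_*<L_0<\omega_-(x_*)/\omega_+(x_*)$. Apply Lemma \ref{Lconv} with $\Lambda=\{1\}$ and paths of length less than $L_0$. On these paths $Y$ is bounded, and $|Y^{*m}|\le C^m/(m-1)!$, uniformly in $x$. Since $\zeta_*\notin\ZZ$, it follows that $G$ extends analytically from $\im\zeta>0$ to a neighborhood of $(x,\zeta)=(x_*,\zeta_*)$.

In $H_2$ we have $\sqrt\zeta=1+(\sigma-1)/(1-x)$. For small $\delta$, the point $(x,\zeta)$ lies in this neighborhood, and $\im\zeta>0$ when $\im\sigma>0$. So $H_2$ is analytic at $\sigma_k$.

\emph{The term $H_1$ is singular.} By Lemma \ref{Lbv}, $H_1(\sigma+i0)$ is, modulo smooth functions, a finite sum of integrals
\begin{equation}\label{osc}
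\int_1^\infty\!\!\int_0^{x_*}e^{i\tau\Phi_{jl}}(\sigma-x)\,a_{jl}(x,\tau)\,dx\,d\tau,
\end{equation}
where
$$4\Phi_{jl}=(\sigma-x)^2-j(1-x)^2-l(1+x)^2 .$$
For $\sigma=\sigma_k$, no $\Phi_{jl}$ vanishes at an endpoint. At $x=0$ this is because $\sigma_k$ is rational and not an integer. At $x=x_*$ it follows from (\ref{xstar}). Points where $\Phi_{jl}\ne0$, and simple zeros of $\Phi_{jl}$, give smooth contributions, by integration by parts in $\tau$ and $x$ respectively.

At a double zero in $(0,x_*)$ we have
\begin{equation}\label{tang}
\sigma-x=j(1-x)-l(1+x),\qquad(\sigma-x)^2=j(1-x)^2+l(1+x)^2 .
\end{equation}
We look for solutions with $2<\sigma<3$.
\begin{itemize}
\item If $l=0$, then $j=1$ and $\sigma=1$, which is excluded.
\item If $l\ge2$, then $\sqrt2(1+x)<3-x$. So $x<2/3$, $l<9$ and $j<81$. For each such pair $(j,l)$, eliminating $\sigma$ leaves a quadratic equation in $x$. Only finitely many values of $\sigma$ arise, and $\sigma_k$ is not among them for large $k$.
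\item If $l=1$, then $j\ge1$, and (\ref{tang}) gives $(j-1)(1-x)=2(1+x)$. So $x=1-4/(j+1)$, $\sigma-x=2$ and $\sigma=\sigma_j$.
\end{itemize}
For large $k$, therefore, only $(j,l)=(k,1)$ contributes at $\sigma_k$. Its double zero is $x_k=1-4/(k+1)$, which lies in $(0,x_*)$.

We have $\partial_x^2\Phi_{k1}=-k/2$. The critical value $\Phi_*(\sigma)$ of $\Phi_{k1}(\cdot,\sigma)$ satisfies $\Phi_*(\sigma_k)=0$ and $\Phi_*'(\sigma_k)=1$. Also
$$F^{(k+1)}(\theta)=(-1)^{k+1}(k-1)!\,\theta^{-k}\ne0 .$$
By stationary phase, (\ref{osc}) equals $\int_1^\infty e^{i\tau\Phi_*(\sigma)}a(\sigma,\tau)\,d\tau$ modulo smooth functions, where $a$ is an elliptic symbol of order $(k-1)/2$. This distribution is not smooth at $\sigma_k$.
\end{proof}

\subsection{End of proof of Theorem \ref{T3}}
Fix a large $k$. By Lemma \ref{Lhalf},
$$\Theta(\sigma,\varepsilon)=\sum_m\Theta_m(\varepsilon)(\sigma-\sigma_k-i)^m,\qquad|\sigma-\sigma_k-i|<1,$$
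with $\Theta_m$ entire. The subharmonic functions $m^{-1}\log|\Theta_m|$ are locally uniformly bounded above, and their upper limit $V$ satisfies $V\le0$. By the Brelot--Cartan theorem \cite[\S3.4]{Ra}, the upper regularization $V^*$ is subharmonic (or identically $-\infty$), and $V=V^*$ outside a set $E_k$ of capacity zero. Being bounded above on $\CC$, $V^*$ is constant.

Suppose this constant were negative. Hartogs' lemma would give $|\Theta_m(\varepsilon)|\le e^{-cm}$ for $|\varepsilon|\le1$ and large $m$. Then $H$ would extend past $\sigma_k$, contrary to Proposition \ref{Psing}. So for $\varepsilon\notin E_k$ the radius of convergence is exactly $1$. The only point of the circle of convergence outside $\im\sigma>0$ is $\sigma_k$, which is therefore singular. Let $E$ be the union of the $E_k$ over all large $k$. It has capacity zero, and hence meets $\RR$ in a null set.

Let $\varepsilon\notin E$ and $f=\theta(0,t)-1$. By (\ref{WB}),
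\begin{equation}\label{abel}
p^{-1/2}\big(\Theta(2\sqrt p,\varepsilon)-1\big)=\int_0^p(p-q)^{-1/2}\hat f(q)\,dq .
\end{equation}
Abel inversion along rays shows that $\hat f$ is analytic for $\im p>0$. Suppose $\hat f$ extended to a neighborhood of $p_k=\sigma_k^2/4$. Then so would the right side of (\ref{abel}): integrate from $0$ to a fixed point of the upper half-plane near $p_k$, and from there straight to $p$. Hence $\hat f$ is singular at $p_k$ for all large $k$.

The points $p_k$ are distinct and lie in $(0,9/4)$. Given any finite set, some $p_k$ lies outside it. That point can be reached from $0$ by a path of length less than $3$ in the upper half-plane which avoids the set. So $f$ is not resurgent. \qed

\section{Appendix}

\subsection{Deformation of the contour of convolution}\label{deform}
We prove (\ref{convform}). The germs of $F$ at $\gamma_\varrho(\tau)$, obtained by continuation along $\gamma_\varrho$, depend continuously on $(\varrho,\tau)\in(0,r]\times[0,1]$. The same holds for the germs of $G$ at $\gamma(\tau)-\gamma_\varrho(\tau)$, on $[0,r)\times[0,1]$. As $\varrho\to0$, the path $\gamma_\varrho$ shrinks to $0$ within a sector of bounded opening, by Lemma \ref{Lpath}. In that sector $F=O(|\zeta|^{\alpha-1})$ for some $\alpha>0$. The same is true of $\gamma-\gamma_\varrho$ and $G$ as $\varrho\to r$.

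Fix $\tau$, put $\zeta_1=\gamma_{r/2}(\tau)$, and for $\zeta$ near $\gamma(\tau)$ define
$$I_\tau(\zeta)=\int_0^{\zeta_1}F(\xi)G(\zeta-\xi)\,d\xi+\int_0^{\zeta-\zeta_1}F(\zeta-\xi)G(\xi)\,d\xi .$$
The first contour is $\gamma_\varrho(\tau)$, $0\le\varrho\le r/2$. The second is $\gamma(\tau)-\gamma_\varrho(\tau)$, with $\varrho$ decreasing from $r$ to $r/2$, followed by a segment.

In each integral, the factor containing $\zeta$ runs over a compact family of germs. So $I_\tau$ is analytic in a disk about $\gamma(\tau)$ whose radius is independent of $\tau$. By Cauchy's theorem, $I_\tau$ and $I_{\tau'}$ agree near $\gamma(\tau)$ when $\tau'$ is close to $\tau$. Small arcs about the origin contribute nothing in the limit, because $\alpha>0$. Since $I_0=F*G$, the $I_\tau$ continue $F*G$ along $\gamma$. The value $I_1(\gamma(1))$ is the right side of (\ref{convform}).

\subsection{Simple examples}\label{examples}
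1. Take $u_t=u_{xx}+a(t)/x$, $u_I=0$, and $t>0$. The Borel transform of (\ref{xser}) with respect to $x^2$ is
$$\frac1{\sqrt{\pi p}}\int_0^t\frac{a(t')\,dt'}{1-4p(t-t')} .$$
Its jump across $p>1/(4t)$ is a nonzero constant times $p^{-3/2}a(t-1/(4p))$. A natural boundary of $a$ thus prevents endless continuation. So Assumption \ref{Ax}(2) cannot be replaced by analyticity near $[0,t]$.

2. Take $u_t=u_{xx}+u_x^2$, $u_I=-\log x$, and $x>0$. Then $u=\log\theta$, where $\theta$ solves the heat equation and $\BB(\theta-1/x)=2(x^2-4p)^{-3/2}$. Apply the computation of Lemma \ref{Lbv}, with one pole and with $F=\log$. It shows that the Borel transform of $u$ is singular at $kx^2/4$ for every $k\ge1$. Here every nonzero point allowed by Theorem \ref{T1} is a singularity.

\begin{thebibliography}{99}

\bibitem{BNR} H. L. Berk, W. M. Nevins and K. V. Roberts, New Stokes' line in WKB theory, J. Math. Phys. 23 (1982), 988--1002.

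\bibitem{CHKO} S. J. Chapman, C. J. Howls, J. R. King and A. B. Olde Daalhuis, Why is a shock not a caustic? The higher-order Stokes phenomenon and smoothed shock formation, Nonlinearity 20 (2007), 2425--2452.

\bibitem{Co} O. Costin, On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations, Duke Math. J. 93 (1998), 289--344.

\bibitem{CC} O. Costin and R. D. Costin, On the formation of singularities of solutions of nonlinear differential systems in antistokes directions, Invent. Math. 145 (2001), 425--485.

\bibitem{CT} O. Costin and S. Tanveer, Nonlinear evolution PDEs in $\RR^+\times\CC^d$: existence and uniqueness of solutions, asymptotic and Borel summability properties, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 795--823; arXiv:math/0608290.

\bibitem{CT2} O. Costin and S. Tanveer, Complex singularity analysis for a nonlinear PDE, Comm. Partial Differential Equations 31 (2006), 593--637.

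\bibitem{CT3} O. Costin and S. Tanveer, Short time existence and Borel summability in the Navier--Stokes equation in $\RR^3$, Comm. Partial Differential Equations 34 (2009), 785--817.

\bibitem{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes}, I--III, Publ. Math. d'Orsay, 1981--1985.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Ka} S. Kamimoto, Resurgent functions and nonlinear systems of differential and difference equations, Adv. Math. 406 (2022).

\bibitem{KS} S. Kamimoto and D. Sauzin, Iterated convolutions and endless Riemann surfaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 177--215.

\bibitem{LLT} S. Li, Y. Li and X. Tang, Heat kernel and resurgence, arXiv:2606.21909.

\bibitem{LAVM} C. J. Lustri, I. Aniceto, D. J. VandenHeuvel and S. W. McCue, Locating complex singularities of Burgers' equation using exponential asymptotics and transseries, Proc. R. Soc. A 479 (2023).

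\bibitem{LMS} D. A. Lutz, M. Miyake and R. Sch\"afke, On the Borel summability of divergent solutions of the heat equation, Nagoya Math. J. 154 (1999), 1--29.

\bibitem{MP} S. Michalik and B. Podhajecka, The Stokes phenomenon for certain partial differential equations with meromorphic initial data, arXiv:1603.04209.

\bibitem{Ni} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geom. 6 (1972), 561--576.

\bibitem{OSS} C. Oliv\'e, D. Sauzin and T. M. Seara, Resurgence in a Hamilton--Jacobi equation, Ann. Inst. Fourier 53 (2003), 1185--1235.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{RR} J. Rauch and M. Reed, Nonlinear microlocal analysis of semilinear hyperbolic systems in one space dimension, Duke Math. J. 49 (1982), 397--475.

\bibitem{Sa} D. Sauzin, On the stability under convolution of resurgent functions, Funkcial. Ekvac. 56 (2013), 397--413.

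\bibitem{Ta} X. Tang, Resurgence and complex geodesics for the Heisenberg heat kernel, arXiv:2609.23608.

\end{thebibliography}

\end{document}
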